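# Optimal maximal inequalities for centered norms of sums of independent random vectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Latała proved that partial sums of independent real random variables satisfy
$$\mathbb P\big(\max_k||S_k|-a_k|>11t\big)\le 30\max_k\mathbb P\big(||S_k|-a_k|>t\big).$$
We replace $(11,30)$ by the optimal pair $(3,3)$. We also show that $11$ can be replaced by any $\lambda>1$, and we prove a sharp inequality for each such $\lambda$. Both results follow from a general theorem that identifies the best constant in inequalities of Lévy–Ottaviani type with a combinatorial parameter. We then treat higher dimensions and answer Latała's question about Lebesgue spaces.

## 1. Introduction

Let $X_1,\dots,X_n$ be independent random vectors in a real separable Banach space $E$. Put $S_k=X_1+\dots+X_k$, $S_0=0$ and $[n]=\{1,\dots,n\}$. Given $t>0$ and real numbers $a_k$, write
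$$
p=\max_{k}\mathbb P\big(\big|\|S_k\|-a_k\big|>t\big),\qquad
q_\lambda=\mathbb P\Big(\max_{k}\big|\|S_k\|-a_k\big|>\lambda t\Big). \tag{1}
$$
The maxima are over $k\in[n]$ unless stated otherwise.

### Previous results

When all $a_k=0$, the Lévy–Ottaviani inequality gives $q_3\le 3p$. Szewczak [8] improved this to $q_3\le 2p$.

For arbitrary $a_k$ and $E=\mathbb R$, Latała [4, Theorem 1.1] proved $q_{11}\le 30p$. To my knowledge this is the best previous bound. He also showed that no inequality $q_\lambda\le Cp$ holds in infinite-dimensional Hilbert space, even for symmetric summands.

Say that $E$ has **property (P)** if there are $\lambda,C<\infty$ such that $q_\lambda\le Cp$ whenever the $X_k$ are symmetric and i.i.d., the $a_k$ are positive, and both maxima in (1) run over $i\le k\le n$, where $n/2\le i\le n$. Latała proved that Hilbert spaces have (P) and that not all Banach spaces do. He asked which spaces have it, and in particular whether $L^r$ does for $1<r<\infty$. (He uses non-strict inequalities inside the probabilities. The two versions are equivalent, by taking limits in $t$.)

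### New results

**Theorem 1.** *For independent real random variables, real numbers $a_k$ and $t>0$,*
$$
\mathbb P\Big(\max_{k\le n}\big||S_k|-a_k\big|>3t\Big)\le 3\max_{k\le n}\mathbb P\big(\big||S_k|-a_k\big|>t\big). \tag{2}
$$
*More generally, let $\lambda>1$ and $m=\lceil 2/(\lambda-1)\rceil$. Then*
$$
(1-p)\,q_\lambda\le 2m\,p,\qquad\text{and hence}\qquad q_\lambda\le(2m+1)\,p. \tag{3}
$$
*These bounds are sharp in the following senses.*

*(a) For every $\lambda>1$, the constant $2m$ in the first inequality of (3) is the smallest possible.*

*(b) If $q_\lambda\le Cp$ holds universally, then $\lambda>1$ and $C\ge\max\{3,2m\}$.*

Thus the factor $3$ on the right of (2) cannot be lowered at any threshold. The threshold $3t$ cannot be lowered without raising that factor to at least $4$.

The next result shows that Theorem 1 is strictly one-dimensional. For symmetric summands there is a Euclidean version, with optimal order of dependence on the dimension.

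**Theorem 2.** *(a) If $\dim E\ge2$, there are no finite $\lambda,C$ such that $q_\lambda\le Cp$ holds universally in $E$.*

*(b) For independent symmetric vectors in Euclidean $\mathbb R^d$ and $a_k\ge0$, we have $q_{13}\le 30\,d\,p$. Any inequality $q_\lambda\le Cp$ valid in this setting has $C\ge d$.*

Finally, we answer the question about Lebesgue spaces.

**Theorem 3.** *Let $1\le r<\infty$. A separable infinite-dimensional space $L^r(\mu)$ has property (P) if and only if $r$ is an even integer.*

We do not characterize all Banach spaces with (P). For $1<\lambda<3$, we locate the best $C$ in the linear form $q_\lambda\le Cp$ on $\mathbb R$ only within $[2m,2m+1]$.

### Results used

The proofs of Theorems 1 and 2(a) need no earlier maximal inequality. The remaining proofs use the following facts.

* **Lévy's inequality.** For independent symmetric summands, $\mathbb P(\max_{k\le n}\|S_k\|>u)\le2\mathbb P(\|S_n\|>u)$.
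* **Montgomery-Smith's inequality [5].** For i.i.d. summands, $\mathbb P(\max_{k\le n}\|S_k\|>30u)\le9\mathbb P(\|S_n\|>u)$.
* **Latała [4, Corollary 1.3, with $\alpha=2$, $\beta=0$].** Let the summands be independent, symmetric and Hilbert-valued. If $I\subset[n]$ and $0\le a_k\le2a_l$ for all $k,l\in I$, then
$$\mathbb P\Big(\max_{k\in I}\big|\|S_k\|-a_k\big|>13t\Big)\le6p. \tag{4}$$
(An arbitrary set $I$ is reduced to an interval by grouping summands.)
* **Bonami's lemma [6, Chapter 9].** A real polynomial $H$ of degree at most $w$ in independent random signs satisfies $\mathbb EH^4\le9^w(\mathbb EH^2)^2$. The Paley–Zygmund inequality applied to $H^2$ then gives
$$\mathbb P\big(|H|\ge\tfrac12|\mathbb EH|\big)\ge\tfrac9{16}\,9^{-w}. \tag{5}$$

## 2. A general maximal inequality with the exact constant

A *test* is a pair $(A,B)$ of disjoint Borel subsets of $E$. Let $\mathcal T$ be a translation-invariant family of tests: if $(A,B)\in\mathcal T$, then $(A+x,B+x)\in\mathcal T$ for every $x\in E$.

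A *ladder of length $N\ge0$* consists of tests $(A_1,B_1),\dots,(A_N,B_N)\in\mathcal T$ and points $x_0,\dots,x_N\in E$ such that
$$
x_0,\dots,x_{j-1}\in A_j\quad\text{and}\quad x_j\in B_j\qquad(1\le j\le N).
$$
Let $D(\mathcal T)$ be the supremum of the lengths of ladders. This parameter is similar in spirit to the eluder dimension of Russo and Van Roy [7].

**Theorem 4.** *For independent $X_1,\dots,X_n$ and tests $(A_k,B_k)\in\mathcal T$, put*
$$p=\max_{k\le n}\mathbb P(S_k\notin A_k),\qquad q=\mathbb P(S_k\in B_k\text{ for some }k\le n).$$
*If $D=D(\mathcal T)<\infty$, then*
$$(1-p)\,q\le D\,p,\qquad\text{and hence}\qquad q\le(D+1)\,p.$$
*Conversely, if $c\ge0$ and $(1-p)q\le cp$ for all choices of $n$, summands and tests, then $c\ge D(\mathcal T)$.*

The idea is to reveal the summands backwards in time and select at most $D+1$ times that detect every visit to the sets $B_k$. Whether $k$ is selected will be independent of $S_k$.

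**Proof.** Define a random set $L\subset[n]$ by downward recursion on $k=n,n-1,\dots,1$. Put $k$ in $L$ if and only if
$$
\text{there is }y\in B_k\text{ such that }\ y+S_l-S_k\in A_l\ \text{ for all }l\in L\text{ with }l>k. \tag{6}
$$
By downward induction, the event $\{k\in L\}$ depends only on $X_{k+1},\dots,X_n$. It is therefore independent of $S_k$.

Regarding measurability, this event is described by a finite Boolean combination of projections of Borel sets. Such sets are universally measurable, so it suffices to complete the probability space. In Theorem 1 the projections are even $\sigma$-compact.

Let
$$W=\{S_l\notin A_l\text{ for some }l\in L\}.$$

*Step 1: $q\le\mathbb P(W)$.* Suppose that $S_k\in B_k$ and that $W$ does not occur. Then $y=S_k$ satisfies (6), so $k\in L$. Since $W$ does not occur, $S_k\in A_k$. This contradicts $A_k\cap B_k=\emptyset$.

*Step 2: $|L|\le D+\mathbf 1_W$.* Fix an outcome with $L=\{k_1<\dots<k_N\}$ and $N\ge1$. Choose $y_j$ satisfying (6) for $k=k_j$, and put
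$$
x_j=y_j-S_{k_j},\qquad A_j'=A_{k_j}-S_{k_j},\qquad B_j'=B_{k_j}-S_{k_j}.
$$
Then $(A_j',B_j')\in\mathcal T$ and $x_j\in B_j'$. By (6), $x_i\in A_j'$ for $1\le i<j$.

So the points $x_1,\dots,x_N$ and the last $N-1$ tests form a ladder, and $N-1\le D$. If $W$ does not occur, then $0\in A_j'$ for every $j$. In that case we may add $x_0=0$ and use all $N$ tests, so $N\le D$.

*Step 3.* By independence and Step 2,
$$
\mathbb P(W)\le\sum_{k=1}^n\mathbb P(k\in L)\,\mathbb P(S_k\notin A_k)\le p\,\mathbb E|L|\le p\big(D+\mathbb P(W)\big).
$$
With Step 1 this gives $(1-p)q\le Dp$. It follows that $q\le Dp+pq\le(D+1)p$.

*The converse.* Take a ladder of length $N\ge1$, translated so that $x_0=0$. Let $X_j=\theta_jx_j$ for $j\le N$, where the $\theta_j\in\{0,1\}$ are independent with mean $\rho$.

If $\theta_j=0$ and at most one $\theta_i$ equals $1$, then $S_j\in\{x_0,\dots,x_{j-1}\}\subset A_j$. If $\theta_j$ is the only variable equal to $1$, then $S_j=x_j\in B_j$. Hence
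$$p\le\rho+N^2\rho^2,\qquad q\ge N\rho(1-\rho)^{N-1}.$$
Letting $\rho\to0$ gives $c\ge N$. ∎

**Corollary 5.** *Let $f_1,\dots,f_n:E\to\mathbb R$ be $1$-Lipschitz and let $\delta>0$. Suppose that no set $\{f_k\le t\}$ contains more than $N$ points with mutual distances greater than $\delta$. Then, with $p=\max_k\mathbb P(f_k(S_k)>t)$,*
$$(1-p)\,\mathbb P\Big(\max_kf_k(S_k)>t+\delta\Big)\le Np.$$

**Proof.** Let $\mathcal T$ consist of all translates of the tests $(\{f_k\le t\},\{f_k>t+\delta\})$. In a ladder of length $M\ge1$, the Lipschitz condition gives $\|x_i-x_j\|>\delta$ for $i<j$. The $M$ points $x_0,\dots,x_{M-1}$ all lie in $A_M$, so $M\le N$. Apply Theorem 4. ∎

For example, let $F_1,\dots,F_n$ be nonempty subsets of $E$ with at most $N$ points each. Taking $\delta=2t$ gives
$$
\mathbb P\Big(\max_k\operatorname{dist}(S_k,F_k)>3t\Big)\le(N+1)\max_k\mathbb P\big(\operatorname{dist}(S_k,F_k)>t\big).
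$$
The case $N=1$ is Szewczak's inequality.

For lower bounds we take $t=1$ and $\lambda\ge1$, and use the family $\mathcal T_\lambda(E)$ of tests
$$
A=\{x:|\|x-c\|-a|\le1\},\qquad B=\{x:|\|x-c\|-a|>\lambda\}\qquad(c\in E,\ a\ge0).
$$
Centers $c_k$ can be absorbed into the summands: replace $X_k$ by $X_k-c_k+c_{k-1}$, with $c_0=0$. The converse part of Theorem 4 therefore yields the following.
$$
\text{If }(1-p)q_\lambda\le Cp\text{ holds universally in }E,\text{ then }C\ge D(\mathcal T_\lambda(E)). \tag{7}
$$

## 3. Proof of Theorem 1

**Upper bounds.** The function $f_k(x)=||x|-a_k|$ is $1$-Lipschitz. For either sign of $a_k$, the set $\{f_k\le t\}$ is covered by two intervals of length $2t$.

Put $\delta=(\lambda-1)t$. Any $m+1$ real numbers with mutual distances greater than $\delta$ span a length greater than $m\delta\ge2t$. So each of the two intervals contains at most $m$ such numbers. Corollary 5 with $N=2m$ gives (3). For $\lambda=3$ we have $m=1$, which gives (2).

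**Part (a).** Since $(m-1)(\lambda-1)<2$, we can choose $h>\lambda-1$ with $(m-1)h\le2$. Put
$$
x_j=jh\quad(0\le j\le2m),\qquad F_j=\{(j-1)h-1,\ (j-1-m)h-1\}\quad(1\le j\le2m).
$$
If $c_j$ is the midpoint of $F_j$, then $\operatorname{dist}(x,F_j)=\big||x-c_j|-mh/2\big|$.

Every point $ih$ with $j-2m\le i\le j-1$ is within distance $1$ of $F_j$. On the other hand, $\operatorname{dist}(x_j,F_j)=1+h>\lambda$. This is a ladder of length $2m$ in $\mathcal T_\lambda(\mathbb R)$, and (7) proves (a).

**Part (b).** For $\lambda>1$, part (a) gives $C\ge2m$. Since $m\to\infty$ as $\lambda\downarrow1$ and $q_\lambda$ is nonincreasing in $\lambda$, no finite $C$ works for $\lambda\le1$.

To see that $C\ge3$, let $X_1$ be uniform on $\{-3,-1,1\}$, let $X_2=X_3=1$, and let $(a_1,a_2,a_3)=(1,2,1)$. The vector $(||S_k|-a_k|)_{k\le3}$ is uniform on
$$\{(2,0,0),\ (0,2,0),\ (0,0,2)\}.$$
For $t<2/\lambda$ we get $p=1/3$ and $q_\lambda=1$. ∎

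## 4. Proof of Theorem 2

**Part (a).** Restrict the norm to a two-dimensional subspace. Being convex and homogeneous, it is differentiable at some unit vector $u$. Let $v\ne0$ lie in the kernel of its derivative at $u$. Then $\|Ru+sv\|-R$ tends to $0$ as $R\to\infty$ with $s$ fixed. It tends to $\infty$ as $s\to\infty$ with $R$ fixed.

Fix $\lambda\ge1$ and put $s_0=0$. Given $s_0,\dots,s_{j-1}$, choose first $R_j>0$ and then $s_j$ so that
$$
\big|\|R_ju+s_iv\|-R_j\big|\le1\quad(i<j),\qquad \|R_ju+s_jv\|-R_j>\lambda.
$$
The points $x_j=s_jv$, with centers $-R_ju$ and radii $R_j$, give ladders of every length in $\mathcal T_\lambda(E)$. Now apply (7).

**Part (b), upper bound.** We may assume $t=1$ and $p\le1/(30d)$.

If $a_k<8$, a deviation greater than $13$ forces $\|S_k\|>13$. By Lévy's inequality, applied up to the last such index, these indices together contribute at most $2p$ to $q_{13}$.

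Split the other indices into the classes $I_j=\{k:2^j\le a_k<2^{j+1}\}$, $j\ge3$. By (4), each class contributes at most $6p$. It suffices to show that at most $5d-1$ classes are nonempty.

At most $2+\lfloor\log_2d\rfloor\le d+1$ values $j\ge3$ satisfy $2^j\le16d$. We claim that, for each parity of $j$, at most $2d-1$ classes with $2^j>16d$ are nonempty. This gives the required total.

Suppose the claim fails. Then there are $k_1<\dots<k_{2d}$ such that the numbers $b_u=a_{k_u}$ exceed $16d$ and any two of them differ by a factor of at least $2$. Put $k_0=b_0=0$ and $Y_u=S_{k_u}-S_{k_{u-1}}$. For each $u$, with probability at least $1-2p$,
$$
\|Y_u\|\ge|b_u-b_{u-1}|-2\ge b_u/2-2\ge b_u/4. \tag{8}
$$

For $u<v$, let $Z=S_{k_v}-Y_u-Y_v$. By symmetry, each of the four vectors $Z\pm Y_u\pm Y_v$ has the law of $S_{k_v}$. Moreover,
$$8\langle Y_u,Y_v\rangle=\sum_{\varepsilon,\varepsilon'=\pm1}\varepsilon\varepsilon'\|Z+\varepsilon Y_u+\varepsilon'Y_v\|^2.$$
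Hence, with probability at least $1-4p$,
$$
|\langle Y_u,Y_v\rangle|\le\tfrac14\big((b_v+1)^2-(b_v-1)^2\big)=b_v. \tag{9}
$$

Call a pair $u<v$ *bad* if (9) fails, or if (8) fails for $u$ or $v$. The expected number of bad pairs is at most $8p\binom{2d}2<d$. So some outcome has at most $d-1$ bad pairs. After deleting one index from each bad pair, we can choose $d+1$ indices containing no bad pair. For $u<v$ among them,
$$\frac{|\langle Y_u,Y_v\rangle|}{\|Y_u\|\,\|Y_v\|}\le\frac{16}{b_u}<\frac1d.$$
The Gram matrix of the corresponding $d+1$ unit vectors is strictly diagonally dominant, hence invertible. This is impossible in $\mathbb R^d$, so the claim holds.

**Part (b), lower bound.** We may assume $\lambda\ge1$. Take $t=1$, $n=d$ and
$$X_k=\varepsilon_k\big(a_k+(\lambda+1)\theta_k\big)e_k.$$
Here $(e_k)$ is an orthonormal basis, the $\varepsilon_k$ are random signs, the $\theta_k\in\{0,1\}$ have mean $\rho$, and all these variables are independent.

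If the $a_k$ increase fast enough, then always $0\le\|S_k\|-a_k-(\lambda+1)\theta_k\le1$. Thus $p=\rho$ and $q_\lambda=1-(1-\rho)^d$. Letting $\rho\to0$ gives $C\ge d$. ∎

## 5. Proof of Theorem 3

### 5.1. Failure when $r$ is not an even integer

Fix $\lambda\ge1$ and an even $n\ge4$, and let $I=\{n/2,\dots,n\}$. We show that $q_\lambda\le Cp$, with maxima over $I$, forces $C\ge n/4$. For each $j\in I$ we construct a rare type of summand that changes the norm at time $j$ and at no other time in $I$. The role of non-even exponents is the same as in the Plotkin–Rudin equimeasurability theorem.

Let $\gamma_s$ be the centered Gaussian density of variance $s$, and put $g_k=|\cdot|^r*\gamma_{k-1}$ for $k\in I$. These functions are even and continuous.

*The functions $1$ and $g_k$, $k\in I$, are linearly independent.* Away from the origin, the distributional Fourier transform of $|x|^r$ is $c_r|\omega|^{-r-1}$, where $c_r=-2\Gamma(r+1)\sin(\pi r/2)$; see [3]. Since $r$ is not an even integer, $c_r\ne0$. If $\sum_k\alpha_kg_k$ is constant, it follows that
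$$\sum_k\alpha_ke^{-(k-1)\omega^2/2}=0\qquad(\omega\ne0).$$
Hence all $\alpha_k=0$.

Consequently, the linear map
$$w\mapsto\Big(\int w\gamma_1,\ \Big(\int wg_k\gamma_1\Big)_{k\in I}\Big)$$
from bounded even Borel functions to $\mathbb R\times\mathbb R^I$ is onto. Otherwise some nonzero linear combination $f$ of $1$ and the $g_k$ would satisfy $\int wf\gamma_1=0$ for all such $w$. This fails for $w=\operatorname{sgn}f$.

Choose bounded even $w_j$, $j\in I$, with $\int w_j\gamma_1=0$ and $\int w_jg_k\gamma_1=\mathbf 1_{\{j=k\}}$. Fix $\eta>0$ so small that each $\nu_j=(1+\eta w_j)\gamma_1$ is a probability density. Put $\nu_0=\gamma_1$ and $a_k=(\int g_k\gamma_1)^{1/r}$. All the $\nu_j$ are even, and
$$
\int g_k\nu_j=a_k^r+\eta\mathbf 1_{\{j=k\}}\qquad(k\in I,\ j\in I\cup\{0\}). \tag{10}
$$
Fix $t>0$ with $(\lambda+1)t<\min_{k\in I}\big((a_k^r+\eta)^{1/r}-a_k\big)$.

Let $\rho>0$ be small and let $M\ge\rho^{-2}$ be an integer. Choose functions $f_{j,u}\in L^r[0,1]$, for $j\in I\cup\{0\}$ and $u\in[M]$, that are independent as random variables on $[0,1]$, with $f_{j,u}$ having density $\nu_j$. We regard them as fixed vectors of $L^r[0,1]$.

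On a separate probability space, define symmetric i.i.d. vectors
$$X_l=\varepsilon_lf_{J_l,U_l}.$$
All the $\varepsilon_l,J_l,U_l$ are independent. The $\varepsilon_l$ are random signs and the $U_l$ are uniform on $[M]$. Each $J_l$ takes every value $j\in I$ with probability $\rho$, and equals $0$ otherwise.

Let $\Omega_0$ be the event that $U_1,\dots,U_n$ are distinct and at most one of $J_1,\dots,J_n$ is nonzero. Then $\mathbb P(\Omega_0^c)=O_n(\rho^2)$. For $k\in I$, let $\Omega_k=\{J_l=k\text{ for some }l\le k\}$.

On $\Omega_0$, the function $S_k$ is a sum of $k$ independent functions on $[0,1]$. Of these, $k-1$ are standard Gaussian and the remaining one has one of the densities $\nu_j$. By (10),
$$\|S_k\|^r=a_k^r+\eta\mathbf 1_{\Omega_k}\qquad\text{on }\Omega_0,\quad k\in I.$$

Now replace each $f_{j,u}$ by a simple function within distance $t/n$. This changes each $\|S_k\|$ by at most $t$. So on $\Omega_0$, the deviation $|\|S_k\|-a_k|$ exceeds $\lambda t$ if $\Omega_k$ occurs, and is at most $t$ otherwise.

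The events $\Omega_k\cap\Omega_0$, $k\in I$, are disjoint, and $\mathbb P(\Omega_k)=1-(1-\rho)^k$. Therefore
$$p\le n\rho+O_n(\rho^2),\qquad q_\lambda\ge\rho\sum_{k\in I}k-O_n(\rho^2).$$

Finitely many simple functions lie in a subspace isometric to some $\ell_r^N$. That space embeds isometrically in every infinite-dimensional $L^r(\mu)$, so these examples exist in $L^r(\mu)$. Letting $\rho\to0$ gives $C\ge n^{-1}\sum_{k\in I}k\ge n/4$. Since $n$ is arbitrarily large, (P) fails.

### 5.2. A maximal inequality for polynomial statistics

The following lemma combines two known devices. One is the iteration of Montgomery-Smith's inequality for decoupled sums; see [1, Appendix A]. The other is the use of random signs and hypercontractivity in decoupling, as in [2].

**Lemma 6.** *For each integer $r\ge0$ there is $K_r<\infty$ with the following property. Let $\zeta,\xi_1,\dots,\xi_N$ be independent random elements, with the $\xi_j$ identically distributed. For $A\subset[N]$, let*
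$$G(A)=\sum_{J\subset A,\ |J|\le r}h_{|J|}\big(\zeta;(\xi_j)_{j\in J}\big),$$
*where each $h_j$ is real, measurable and symmetric in its last $j$ arguments. If $s>0$ and $\mathbb P(|G(A)|>s)\le\beta$ for all $A\subset[N]$, then*
$$\mathbb P\Big(\max_{0\le k\le N}|G([k])|>K_rs\Big)\le K_r\beta.$$

**Proof.** We use induction on $r$. The case $r=0$ is trivial. For $r\ge1$, let $U(A)$ be the part of $G(A)$ with $|J|=r$. It suffices to prove
$$
\mathbb P\Big(\max_k|U([k])|>Cs\Big)\le C\beta \tag{11}
$$
with $C$ depending only on $r$. Indeed, $U(A)$ has the law of $U([k])$ for $k=|A|$. So (11) shows that $G-U$ satisfies the hypothesis with parameters $r-1$, $(C+1)s$ and $(C+1)\beta$. The induction hypothesis and (11) then give the conclusion.

If $N<r$, then $U=0$. Assume $N\ge r$ and put $b=\lfloor N/r\rfloor$, so that $N\le2rb$.

*Step 1: isolating the top degree.* For disjoint $B_1,\dots,B_r\subset[N]$, inclusion–exclusion gives
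$$
H(B_1,\dots,B_r):=\sum_{i_1\in B_1,\dots,i_r\in B_r}h_r(\zeta;\xi_{i_1},\dots,\xi_{i_r})
=\sum_{V\subset[r]}(-1)^{r-|V|}G\Big(\bigcup_{v\in V}B_v\Big).
$$
This holds because only the sets $J$ that meet every $B_v$ survive on the right.

Let $\xi_i^{(v)}$, for $i\ge1$ and $v\in[r]$, be independent copies of $\xi_1$, independent of $\zeta$. Put
$$T(k_1,\dots,k_r)=\sum_{i_1\le k_1,\dots,i_r\le k_r}h_r\big(\zeta;\xi^{(1)}_{i_1},\dots,\xi^{(r)}_{i_r}\big).$$
If all $|B_v|=b$, then $H(B_1,\dots,B_r)$ has the law of $T(b,\dots,b)$. Hence
$$\mathbb P\big(|T(b,\dots,b)|>2^rs\big)\le2^r\beta.$$

*Step 2: maxima of decoupled sums.* For $0\le v\le r$, let
$$M_v=\max_{k_1,\dots,k_v\le b}|T(k_1,\dots,k_v,b,\dots,b)|.$$
Fix $v\ge1$ and condition on everything except $(\xi_i^{(v)})_i$. The array
$$\big(T(k_1,\dots,k_{v-1},k,b,\dots,b)\big)_{k_1,\dots,k_{v-1}\le b}$$
is then the $k$-th partial sum of i.i.d. vectors in a finite-dimensional $\ell_\infty$ space. Montgomery-Smith's inequality gives $\mathbb P(M_v>30u)\le9\mathbb P(M_{v-1}>u)$. Thus $\mathbb P(M_r>60^rs)\le18^r\beta$.

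Split $[2rb]^r$ into $(2r)^r$ cubes of side $b$. This bounds $T^*=\max_{k_1,\dots,k_r\le N}|T(k_1,\dots,k_r)|$ by a sum of $(2r)^r$ variables, each distributed as $M_r$. Therefore
$$
\mathbb P\big(T^*>(120r)^rs\big)\le(36r)^r\beta. \tag{12}
$$

*Step 3: returning to $U$.* Give each $i\in[N]$ an independent uniform color from a set of $2^r$ colors, encoded by $r$ new random signs. Let $B_1,\dots,B_r$ be the first $r$ color classes, and put
$$H_k=H(B_1\cap[k],\dots,B_r\cap[k]).$$
For every fixed coloring, $\max_k|H_k|$ is stochastically dominated by $T^*$.

For fixed $\zeta,\xi_1,\dots,\xi_N$, each $H_k$ is a polynomial of degree at most $r^2$ in the signs. Its mean is $\kappa U([k])$, where $\kappa=r!\,2^{-r^2}$. Apply (5) at an index $k$ maximizing $|U([k])|$, and then use Fubini's theorem. For every $u>0$ this gives
$$
\tfrac9{16}9^{-r^2}\,\mathbb P\Big(\max_k|U([k])|>2u/\kappa\Big)\le\mathbb P\Big(\max_k|H_k|>u\Big)\le\mathbb P(T^*>u).
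$$
Together with (12), this proves (11). ∎

### 5.3. Property (P) when $r$ is even

Let the $X_k$ be symmetric and i.i.d. in $L^r(\mu)$, extended to an infinite i.i.d. sequence. All maxima and minima below run over $i\le k\le n$, where $i\ge n/2$. We may assume $p<1/5$, since otherwise $q_\lambda\le5p$.

We first compare the radii, as in [4]. For $i\le k,l\le n$ we have $l\le2k$, so Lévy's inequality gives
$$\mathbb P(\|S_l\|>2a_k+2t)\le2\mathbb P(\|S_{2k}\|>2a_k+2t)\le4p.$$
Also $\mathbb P(\|S_l\|<a_l-t)\le p$. Since $5p<1$, we get $a_l\le2a_k+3t$. Put $a=\min_ka_k$.

If $a\le t$, then all $a_k\le5t$. Lévy's inequality then gives $q_6\le2\mathbb P(\|S_n\|>6t)\le2p$.

Suppose now that $a>t$, so that $a_k+t\le6a$ for all $k$ in the range. Put $s=2r(6a)^{r-1}t$. On $[a_k-t,a_k+t]$, the function $x\mapsto x^r$ varies by at most $s$.

Let $(X_k')$ be an independent copy of $(X_k)$, with partial sums $S_k'$. For $A\subset[n-i]$, set
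$$G(A)=\Big\|S_i+\sum_{j\in A}X_{i+j}\Big\|^r-\Big\|S_i'+\sum_{j\in A}X_{i+j}'\Big\|^r.$$
Since $r$ is even, $\|x\|^r=\int x^r\,d\mu$. Expand the powers and group the terms by the set of indices $j$ that occur. This shows that $G$ has the form required in Lemma 6, with $\zeta=(S_i,S_i')$ and $\xi_j=(X_{i+j},X_{i+j}')$.

The variable $G(A)$ has the law of $\|S_k\|^r-\|S_k'\|^r$ with $k=i+|A|$. Hence $\mathbb P(|G(A)|>s)\le2p$, and Lemma 6 gives
$$
\mathbb P\Big(\max_k\big|\|S_k\|^r-\|S_k'\|^r\big|>K_rs\Big)\le2K_rp. \tag{13}
$$

Put $\lambda=2r6^{r-1}(K_r+1)$, which is at least $6$. Suppose that $|\|S_k\|-a_k|>\lambda t$ for some $k$, and take the first such $k$. Then
$$\big|\|S_k\|^r-a_k^r\big|\ge a^{r-1}\big|\|S_k\|-a_k\big|>(K_r+1)s.$$
Conditionally on the sequence $(X_l)$, we have $|\|S_k'\|^r-a_k^r|\le s$ with probability at least $1-p$. In that case the event in (13) occurs. Therefore $(1-p)q_\lambda\le2K_rp$.

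In all cases $q_\lambda\le\max\{5,3K_r\}\,p$. This proves (P) and completes the proof of Theorem 3. ∎
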